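\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hexagonal packings by homothets of a convex body]{Hexagonal packings of the plane by homothets of a convex body use only one size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52C26, Secondary: 52C15, 52C20}

\begin{abstract}
A hexagonal packing by a planar convex body $K$ is a locally finite family of homothets of $K$, with disjoint interiors, whose intersection graph is the triangular lattice.

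We prove, for every $K$, that all members of such a packing have the same size. For the disc this is the rigidity theorem of Rodin and Sullivan. We also settle Luo's conjecture that a locally finite square tiling of the plane in which every square meets exactly six others uses only one size. It is true if no four squares share a point, and false without this proviso.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\C$ be a \emph{convex body}, that is, a compact convex set with non-empty interior. We always assume that $0\in\inte K$. A \emph{homothet} of $K$ is a set $c+sK$ with $c\in\C$ and $s>0$, and we call $s$ its \emph{size}. With $\omega:=e^{i\pi/3}$, we regard the triangular lattice $\Lambda:=\Z+\Z\omega$ as a graph in which points at distance one are adjacent.

A \emph{hexagonal packing by $K$} is a family of homothets
\[
P_v=c_v+s_vK\qquad(v\in\Lambda)
\]
with pairwise disjoint interiors, in which two distinct members $P_u$ and $P_v$ meet if and only if $u$ and $v$ are adjacent. We also require the family to be \emph{locally finite}: a bounded set meets only finitely many members. Our main result is the following.

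\begin{thm}\label{thm:main}
For every convex body $K$, all members of a hexagonal packing by $K$ have the same size.
\end{thm}

No smoothness, strict convexity or symmetry of $K$ is assumed, and no bound on the sizes or on their ratios. For squares we obtain:

\begin{thm}\label{thm:squares}
Consider locally finite tilings of the plane by closed squares in which every square meets exactly six others.
\begin{enumerate}
\item If no point lies in four squares, then all squares have the same size.
\item There are uncountably many pairwise non-similar such tilings that use infinitely many sizes, and in which exactly two points lie in four squares.
\end{enumerate}
\end{thm}

We first give some background.

For the disc, Theorem~\ref{thm:main} was proved in 1987 by Rodin and Sullivan \cite{RS}. It is the central step in their proof of Thurston's conjecture that circle packings approximate the Riemann map. For discs with radii bounded below it also follows from the earlier six circle theorem of B\'ar\'any, F\"uredi and Pach \cite{BFP}. Schramm \cite{Sch91} extended the rigidity of circle packings to arbitrary triangulations, and He \cite{He} to patterns of overlapping discs. Analogues for vertex scaling of the triangular lattice are proved in \cite{WGS,DGM,LSW}. The recent preprints \cite{Doyle,HZ} treat immersed hexagonal circle packings and vertex scalings.

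The existence theory for finite packings is not confined to discs. Schramm constructed packings with prescribed combinatorics by homothets of convex bodies \cite{Sch90}, and tilings by squares \cite{Sch93}. As a counterpart of the Rodin--Sullivan theorem, Luo conjectured that the tilings considered in Theorem~\ref{thm:squares} use only one size (see \cite{Luo,LuoList}). Part (1) proves this for tilings with hexagonal combinatorics, and part (2) shows that counting neighbours alone is not enough. We know of no earlier proof of Theorem~\ref{thm:main} for the square or for general convex bodies.

\medskip

Three difficulties separate the general case from that of the disc.

The first is that the ring lemma of \cite{RS} fails. One of six squares surrounding a given square may be arbitrarily small. A packing therefore does not come with an evident quasiconformal map.

The second is that three mutually touching homothets are not determined up to congruence by their sizes. There is no angle sum equation in the sizes alone, and there are no M\"obius transformations with which to move the point at infinity.

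The third is that packings by a body with flat sides can be flexible. Rows of equal squares slide along each other. A finite row can also carry a row of slightly smaller squares, so the usual strong maximum principle fails.

\medskip

Our proof shows that the truncated size function has finite Dirichlet energy and obeys a weak maximum principle.

In Section~\ref{sec:prelim} we attach a \emph{contact vector} to every edge, and we parametrize the packing by a \emph{chart}. In Section~\ref{sec:small} we show that a distant body is small compared with its distance from the origin.

In Section~\ref{sec:difference} we prove the Difference Lemma (Lemma~\ref{lem:difference}). It says that if the centers and sizes of a hexagonal packing are subtracted from those of its combinatorial translate, then the resulting bodies again have disjoint interiors. Comparing areas gives the energy bound.

In Section~\ref{sec:angles} we estimate the angle between contact vectors at the largest or smallest body of a face. In Section~\ref{sec:main} we deduce that the size function has no closed level curves, and we prove Theorem~\ref{thm:main}.

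Section~\ref{sec:squares} contains the proof of Theorem~\ref{thm:squares}. The construction for part (2) is explicit and does not depend on the other sections.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:main} we fix a hexagonal packing $(P_v)$ by $K$, translated so that $c_0=0$. The \emph{faces} of $\Lambda$ are its unit triangles, and a face written as $(v,u,w)$ is listed counterclockwise. The \emph{ring of radius $j$} about $v$ is the cycle of the $6j$ vertices at graph distance $j$ from $v$.

\subsection{The norm and its frames}

Let $\|\cdot\|$ be the norm with unit ball $B:=K-K$. Note that $K\subseteq\inte B$. Two translates $K+t$ and $K+t'$ meet if and only if $\|t-t'\|\le1$. They have disjoint interiors if and only if $\|t-t'\|\ge1$. Let $e(\alpha)$ be the point of $\partial B$ with argument $\alpha$, and put $d(\alpha,\alpha'):=\|e(\alpha')-e(\alpha)\|$.

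\begin{lem}\label{lem:chord}
Let $\alpha\le\alpha_1\le\alpha_2\le\alpha'\le\alpha+\pi$. Then $d(\alpha_1,\alpha_2)\le d(\alpha,\alpha')$. The inequality is strict if $d(\alpha_1,\alpha_2)=1$, $\alpha<\alpha_1$ and $\alpha_2<\alpha'$.
\end{lem}

\begin{proof}
The first statement is the monotonicity lemma for normed planes \cite{MSW}. For the second, put $x:=e(\alpha_1)$ and $y:=e(\alpha_2)$. Take a linear functional $\varphi$ of norm one with $\varphi(y-x)=1$. The counterclockwise arc of $\partial B$ from $x-y$ to $y-x$ contains $x$ and $y$ in its interior. Along this arc $\varphi$ is non-decreasing, and it is strictly increasing wherever $|\varphi|<1$. At least one of $\varphi(x)$ and $\varphi(y)$ lies in $(-1,1)$. So slightly enlarging $[\alpha_1,\alpha_2]$ at both ends produces a chord on which $\varphi$ exceeds $1$. Now apply the first statement.
\end{proof}

A \emph{frame} is a strictly increasing real sequence $(\lambda_k)_{k\in\Z}$ with
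\[
\lambda_{k+3}=\lambda_k+\pi\quad\text{and}\quad d(\lambda_k,\lambda_{k+1})=1\qquad(k\in\Z).
\]
If $0<\alpha'-\alpha<\pi$ and $d(\alpha,\alpha')=1$, then $\alpha$ and $\alpha'$ are consecutive terms of a frame. Indeed, with $x:=e(\alpha)$ and $y:=e(\alpha')$, we may use the affine regular hexagon $x,y,y-x,-x,-y,x-y$. By the intermediate value theorem, every real number is a term of some frame. The index of that term may be prescribed.

\subsection{Contact vectors}

For an edge $vu$, the \emph{contact} $P_v\cap P_u$ is either a point or a (non-degenerate) segment. Let $p_{vu}$ be its midpoint. We define the \emph{contact vector} by
\begin{equation}\label{eq:contact}
t_{vu}:=k-k',\qquad\text{where}\quad p_{vu}=c_v+s_vk=c_u+s_uk'.
\end{equation}
Thus $t_{uv}=-t_{vu}$. The homothety with center $p_{vu}$ and ratio $s_v/s_u$ maps $P_u$ onto $P_v+s_vt_{vu}$. A line separating $P_v$ from $P_u$ also separates $P_v$ from this translate. It follows that $\|t_{vu}\|=1$. It also follows that $t_{vu}$ and the set $P_u-c_v$ lie in one open half-plane, whose boundary passes through $0$ and is parallel to that line.

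\subsection{Charts}

No point lies in four bodies, because $\Lambda$ has no four mutually adjacent vertices. We call a face \emph{pinched} if its three bodies have a common point. This point is then unique, and is not in the relative interior of a contact segment.

Let $D_v$ be the closed regular dodecagon with center $v$ that has a side on the perpendicular bisector of each edge at $v$. Adjacent dodecagons share a side. Together with one small triangle in each face of $\Lambda$, the dodecagons tile the plane. We call these tiles \emph{cells}. A \emph{tripod} is a union of three arcs that are disjoint except for a common initial point.

\begin{lem}\label{lem:chart}
After replacing each label $v$ by $\bar v$ if necessary, there is a continuous map $f:\C\to\C$, called a \emph{chart}, with the following properties.
\begin{enumerate}
\item We have $f(v)=c_v$, $f(D_v)=P_v$ and $f^{-1}(\inte P_v)=\inte D_v$. On $\partial D_v$ the map $f$ runs once counterclockwise around $\partial P_v$, possibly with pauses.
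\item Each edge $[v,u]$ is mapped onto the broken line $c_v\,p_{vu}\,c_u$.
\item Inside each triangular cell $f$ is holomorphic, and takes values in the convex hull of the three corresponding bodies.
\item For each face $(v,u,w)$ there is a tripod whose legs, in counterclockwise order, end at $c_v,c_u,c_w$. Its arc from $c_u$ to $c_w$ is homotopic to $f([u,w])$ in $\C\setminus\{c_v\}$, and likewise for cyclic permutations of $v,u,w$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the face with vertices $v,u,w$ is not pinched. Then the hexagon $J:=c_v\,p_{vu}\,c_u\,p_{uw}\,c_w\,p_{wv}$ is a Jordan curve. The interiors of the other bodies miss $J$, and no two of those bodies meet on $J$. Since $\Lambda\setminus\{v,u,w\}$ is connected, they all lie on one side of $J$. By local finiteness this is the outside. Removing $P_v,P_u,P_w$ from the inside of $J$ leaves a Jordan domain, the \emph{interstice} of the face. It is bounded by one \emph{gap arc} on each of the three bodies. Its corners are endpoints of the three contacts, and the interior of a gap arc lies in only one body. For a pinched face we let the interstice and the gap arcs be the common point.

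Choose a point in each interstice. Join it to each of the three centers by going within the interstice to the gap arc (to an interior point of it, if the face is not pinched), and then straight to the center. These tripods meet only at centers. They therefore embed the vertex--face incidence graph of $\Lambda$ in the plane. Each quadrilateral of the standard drawing of this graph is an induced non-separating cycle. So the rest of the graph lies on one side of its image, and by local finiteness this is the outside. Hence the two drawings have the same cyclic orders, up to a simultaneous reversal, which we remove by relabeling.

A contact, together with the two gap arcs next to it, joins two consecutive legs along $\partial P_v$ without crossing any other leg. Thus $\partial P_v$ consists of the six contacts and the six gap arcs, alternating in the standard counterclockwise order.

On the triangular cell of a pinched face let $f$ be constant. On any other triangular cell let $f$ be the Riemann map onto the interstice that matches the three corners. It extends to the boundary by Carath\'eodory's theorem. Map the side $D_v\cap D_u$ affinely onto $P_v\cap P_u$. Finally, extend $f$ radially from $\partial D_v$ to $D_v$, with $v\mapsto c_v$. Properties (1)--(3) are immediate. The two paths in (4) are images of paths in the union of $D_u$, $D_w$ and the triangular cell. This union is simply connected and misses $\inte D_v$, which gives the homotopy.
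\end{proof}

We fix a chart $f$. The curve $\partial D_v$ generates the fundamental group of $\C\setminus\inte D_v$. So, by (1), every closed curve $\gamma$ that misses $\inte D_v$ satisfies
\begin{equation}\label{eq:wind}
\wind(f\circ\gamma,z)=\wind(\gamma,v)\qquad(z\in\inte P_v).
\end{equation}

\section{Distant bodies are relatively small}\label{sec:small}

The estimate in this section is our substitute for the ring lemma. Its proof is a length--area argument in the manner of \cite{RS}.

\begin{lem}\label{lem:small}
We have $s_v/|c_v|\to0$ as $|v|\to\infty$. Consequently, for every $a\in\Lambda$,
\[
|f(x)|\to\infty\quad\text{and}\quad |f(x+a)-f(x)|=o(|f(x)|)\qquad\text{as }|x|\to\infty.
\]
\end{lem}

\begin{proof}
Suppose that the first statement fails. Then there is an $\eta\in(0,1]$ such that $(1+\eta)c_v\in\inte P_v$ for infinitely many $v$. Take such a $v\ne0$, let $n$ be its graph distance from $0$, and put $R:=|c_v|$. For $u\in\Lambda$ let $r_u$ be the length of the interval
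\[
\{|z|:z\in P_u\}\cap[R,(1+\eta)R].
\]
If $r_u>0$, then $P_u$ contains a homothet of $K$ of diameter $r_u$ that lies in the disc $|z|\le3R$. Hence
\[
\sum_u r_u^2\le 9\pi R^2\,\frac{(\diam K)^2}{\area K}.
\]

Let $\gamma$ be the ring of radius $j<n$ about $v$. By \eqref{eq:wind}, the curve $f\circ\gamma$ winds once around $c_v$ and $(1+\eta)c_v$, and does not wind around $c_0=0$. So it meets both the segment $[0,c_v]$ and the outward ray from $(1+\eta)c_v$. It lies in the $6j$ bodies of the ring, whose values $r_u$ therefore sum to at least $\eta R$. By the Cauchy--Schwarz inequality,
\[
\sum_u r_u^2\ge\sum_{j=1}^{n-1}\frac{\eta^2R^2}{6j}.
\]
The two estimates bound $n$ in terms of $\eta$ and $K$, a contradiction.

Local finiteness gives $|c_v|\to\infty$. For adjacent $u$ and $v$ we have $|c_u-c_v|\le(s_u+s_v)\diam K$. So all bodies within a fixed graph distance of $v$ lie within $o(|c_v|)$ of $c_v$. The remaining statements follow from Lemma~\ref{lem:chart}(1) and (3).
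\end{proof}

\section{The difference lemma}\label{sec:difference}

In this section we compare the packing with its own combinatorial translate, as is done for vertex scaling in \cite{WGS,LSW}. The tool is the fixed point index method of He and Schramm \cite{HS}. The holomorphic parts of the chart take the place of the three point lemma used in that method (cf.\ \cite{Mis}).

We use the following part of \cite[Lemma~2.2]{HS}. Let $g:J\to J'$ be an orientation preserving homeomorphism without fixed points between positively oriented Jordan curves. Consider the winding number of $g(z)-z$ about $0$ as $z$ traverses $J$. It equals $1$ if one curve lies in the closed domain bounded by the other. It is non-negative if the curves meet in at most two points.

\begin{lem}\label{lem:index}
Let $A$ and $A'$ be homothets of $K$. Let $\gamma$ and $\gamma'$ run once counterclockwise around $\partial A$ and $\partial A'$, possibly with pauses, and suppose that $\gamma'-\gamma$ never vanishes. Then $\wind(\gamma'-\gamma,0)\ge0$. This number is $1$ if one of $A,A'$ lies in the interior of the other.
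\end{lem}

\begin{proof}
Small uniform perturbations change neither the winding number nor the last hypothesis. So we may assume that $K$ is strictly convex and that $\gamma$ and $\gamma'$ are homeomorphisms. The boundaries of two homothets of a strictly convex body coincide or meet in at most two points, and the quoted result applies.
\end{proof}

\begin{lem}[The Difference Lemma]\label{lem:difference}
For every $a\in\Lambda$, the sets
\[
Q_v:=(c_{v+a}-c_v)+(s_{v+a}-s_v)K\qquad(v\in\Lambda)
\]
have pairwise disjoint interiors. Here the coefficient of $K$ may be negative or zero.
\end{lem}

\begin{proof}
Suppose that the interiors of $Q_{v_1}$ and $Q_{v_2}$ meet, with $v_1\neq v_2$. Choose a real $\rho\ne1$ so close to $1$ that the interiors of the two sets
\[
(c_{v+a}-\rho c_v)+(s_{v+a}-\rho s_v)K\qquad(v\in\{v_1,v_2\})
\]
still meet. Put $h(x):=f(x+a)-\rho f(x)$. On each side of a cell, $f$ traverses a rectifiable arc monotonically. So $h$ has bounded variation there, and it maps the union of all sides onto a null set. Choose a point $z$ outside this null set that lies in both interiors.

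We compute the winding number of $h$ about $z$ along the boundary of each cell. For a triangle it is non-negative by the argument principle. For $D_v$ it is non-negative by Lemma~\ref{lem:index}, applied to $z+\rho P_v$ and $P_{v+a}$. If $v\in\{v_1,v_2\}$, then there is a $k\in\inte K$ with
\[
z+\rho(c_v+s_vk)=c_{v+a}+s_{v+a}k.
\]
These two bodies are then related by a homothety with ratio different from $1$, centered at a common interior point. One lies in the interior of the other, so the winding number is $1$.

Let $\Omega_n$ be the union of the dodecagons within graph distance $n$ of $0$ and the triangles between them. Summing over cells gives $\wind(h(\partial\Omega_n),z)\ge2$ for large $n$. On the other hand, by Lemma~\ref{lem:small},
\[
|h(x)-z-(1-\rho)f(x)|=|f(x+a)-f(x)-z|<|(1-\rho)f(x)|
\]
on $\partial\Omega_n$ for large $n$. Hence this winding number equals $\wind(f(\partial\Omega_n),0)$, which is $1$ by \eqref{eq:wind}. This is a contradiction.
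\end{proof}

\begin{cor}\label{cor:energy}
For $\beta>0$ put $s^\beta_v:=\min\{s_v,\beta\}$. Then, summing over the edges of $\Lambda$,
\[
\sum_{vu}\bigl(s^\beta_u-s^\beta_v\bigr)^2\le3\beta^2\,\frac{\area B}{\area K}.
\]
\end{cor}

\begin{proof}
Fix $a\in\{1,\omega,\omega^2\}$ and write $u:=v+a$. By \eqref{eq:contact} we have $c_u-c_v=s_vk-s_uk'$. The points of $Q_v$ corresponding to $k'$ and $k$ are therefore $s_vt_{vu}$ and $s_ut_{vu}$. So $Q_v$ contains a point of norm $m:=\min\{s_v,s_u\}$.

Suppose that $\delta_v:=|s^\beta_u-s^\beta_v|$ is positive. Then $\delta_v\le|s_u-s_v|$ and $m+\delta_v\le\beta$. Shrinking $Q_v$ towards the point just found gives a translate of $\pm\delta_vK$ inside $Q_v\cap\beta B$. By Lemma~\ref{lem:difference}, $\sum_v\delta_v^2\area K\le\beta^2\area B$. Now sum over $a$.
\end{proof}

\section{Angles between contact vectors}\label{sec:angles}

We now lift the arguments of the contact vectors to real numbers and estimate how they change across a face. The estimates come from resizing the neighbours of a body. For discs, such monotone comparisons of angles are standard; see, for example, \cite[Sections~4--6]{Mes}.

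For a face $(v,u,w)$, consider the path that goes straight from $s_vt_{vu}$ to $c_u-c_v$, follows $f([u,w])-c_v$, and then goes straight to $s_vt_{vw}$. We define $\theta(v;u,w)$ as the change of the argument along this path.

\begin{lem}\label{lem:lift}
There is a real function $\psi$ on the unoriented edges of $\Lambda$ with the following properties. For all $v\in\Lambda$ and $k\in\Z$, with $u:=v+\omega^k$, the number $\psi(vu)+k\pi/3$ is an argument of $t_{vu}$. For every face $(v,u,w)$,
\[
\psi(vw)-\psi(vu)=\theta(v;u,w)-\pi/3.
\]
\end{lem}

\begin{proof}
The six angles at a vertex sum to $2\pi$, by \eqref{eq:wind}.

We claim that the three angles of a face $(v,u,w)$ sum to $\pi$. The contributions of the initial and final straight pieces cancel in pairs, since $t_{uv}=-t_{vu}$. By Lemma~\ref{lem:chart}(4), what remains is the change of $\arg(z_2-z_1)$ as two points move along the tripod through the positions
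\[
(z_1,z_2)=(c_v,c_u),\quad(c_v,c_w),\quad(c_u,c_w),\quad(c_u,c_v).
\]
This change is an odd multiple of $\pi$, so it is invariant under isotopies of the tripod. For a straight symmetric counterclockwise tripod it is $\pi$. The claim follows.

The increments $\theta-\pi/3$ thus sum to zero around every vertex and within every face. As the plane is simply connected, they are the differences of a function $\psi$. Choose the additive constant so that the first property holds on one edge. It then holds on all edges.
\end{proof}

We call $v$ a \emph{large pivot} of the face $(v,u,w)$ if $s_v>\max\{s_u,s_w\}$, and a \emph{small pivot} if $s_v<\min\{s_u,s_w\}$. In the next two proofs we normalize so that $c_v=0$ and $s_v=1$, and we write $t_u,t_w,p_u,p_w$ for $t_{vu},t_{vw},p_{vu},p_{vw}$. Then $P_u\subseteq K+t_u$ for a large pivot and $K+t_u\subseteq P_u$ for a small pivot. The same holds for $w$.

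\begin{lem}\label{lem:pivot}
Let $(v,u,w)$ be a face and put $\theta:=\theta(v;u,w)$.
\begin{enumerate}
\item If $v$ is a large pivot, then $\|t_{vu}-t_{vw}\|\le1$ and $\theta<\pi$.
\item If $v$ is a small pivot, then $\|t_{vu}-t_{vw}\|\ge1$ and $\theta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both $K+t_u$ and $K+t_w$ contain $q:=p_{uw}$, so $\|t_u-t_w\|\le1$. By the half-plane property of contact vectors, $\theta$ is the change of argument along the broken line $t_u\,q\,t_w$. The body $q-K$ contains $t_u$ and $t_w$. It has $q$ as an interior point, but not $0$. So the triangle $t_u\,q\,t_w$ can contain $0$ only on its side $[t_u,t_w]$. That would force $t_w=-t_u$ and $\|t_u-t_w\|=2$. Hence the triangle misses $0$, and $|\theta|<\pi$.

(2) The bodies $K+t_u$ and $K+t_w$ have disjoint interiors, so $\|t_u-t_w\|\ge1$. Using the chart and the half-plane property, we deform the path defining $\theta$. The new path goes straight from $t_u$ to $p_u$, counterclockwise along $\partial K$ to $p_w$, and straight to $t_w$. The two straight pieces are crosscuts of the annulus $B\setminus\inte K$. Apart from their inner endpoints they lie in $\inte P_u$ and $\inte P_w$, so they do not cross. In the universal cover of the annulus, the crosscut of $u$ starts before that of $w$. This is clear if $p_u\ne p_w$. If $p_u=p_w$, it holds because $P_v,P_u,P_w$ surround this point in counterclockwise order. The outer endpoints come in the same order, so $\theta>0$.
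\end{proof}

We also need to understand the case of equality.

\begin{lem}\label{lem:tight}
Let $v$ be a large or small pivot of a face whose other vertices are $u$ and $w$, in either order. If $\|t_{vu}-t_{vw}\|=1$, then the face is pinched. If moreover $P_v\cap P_u$ is a segment on a line $L$, then:
\begin{enumerate}
\item the contact $P_v\cap P_w$ is a point, and $t_{vw}$ is parallel to $L$;
\item the set $P_v\cap L$ is a segment of $\|\cdot\|$-length $s_v$ with $p_{vw}$ as an endpoint.
\end{enumerate}
\end{lem}

\begin{proof}
For a large pivot, let $L'$ be a line separating $K+t_u$ from $K+t_w$, and let $q\in P_u\cap P_w$. For a small pivot, let $L'$ separate $P_u$ from $P_w$, and let $q\in(K+t_u)\cap(K+t_w)$. In both cases $q\in L'$. Also, $q$ is a convex combination, with positive weights, of $p_u$ and a point of the larger of the bodies $P_u$ and $K+t_u$. That body contains $p_u$ and lies on one side of $L'$. Hence $p_u\in L'$, and similarly $p_w\in L'$. The three intervals that $P_v,P_u,P_w$ cut out of $L'$ now meet pairwise. So they have a common point, and the face is pinched.

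Suppose that $P_v\cap P_u$ is a segment on $L$. The line $L'$ supports $P_u$ at the midpoint of this segment, so $L'=L$. Thus $P_v$ and $P_w$ lie on the same side of $L$. If $P_v\cap P_w$ were a segment, the same reasoning would put them on opposite sides. So it is a point. Write $t_w=k-k'$ as in \eqref{eq:contact}, with $k=p_w$. As $L$ supports $P_v$ and $P_w$ at $p_w$ from the same side, both $k$ and $k'$ lie in $K\cap L$. This proves (1). Since $\|k-k'\|=1$ and no chord of $K$ has larger norm, $k$ and $k'$ are the endpoints of $K\cap L$. This proves (2).
\end{proof}

\section{A maximum principle and proof of the main result}\label{sec:main}

We follow a level curve of the size function and compare its contact vectors with a frame. Once the contact vectors fall behind the frame, they cannot overtake it. This prevents the curve from closing.

\begin{thm}\label{thm:max}
Let $\tau>0$ differ from all sizes $s_v$. Then every connected component of $\{v:s_v>\tau\}$ and of $\{v:s_v<\tau\}$ is infinite.
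\end{thm}

\begin{proof}
Call an edge \emph{mixed} if it joins the two sets, and orient it from the larger body to the smaller. The face on the left of a mixed edge has exactly one other mixed edge, its \emph{successor}. The common vertex of the two edges is a large or small pivot of that face. If a mixed edge has an endpoint in a given component, then so does its successor. So a finite component yields a periodic sequence $(e_i)_{i\in\Z}$ of successive mixed edges. We show that there is no such sequence.

Write the direction of $e_i$ as $\omega^{k_i}$, where $k_{i+1}=k_i+1$ at a large pivot and $k_{i+1}=k_i-1$ at a small pivot. Put $A_i:=\psi(e_i)+k_i\pi/3$, and let $\theta_i$ be the angle at the pivot of the step from $e_i$ to $e_{i+1}$. By Lemma~\ref{lem:lift}, $A_i$ is an argument of the contact vector of $e_i$, and
\[
A_{i+1}=\begin{cases}A_i+\theta_i&\text{at a large pivot,}\\ A_i-\theta_i&\text{at a small pivot.}\end{cases}
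\]
Call the step \emph{tight} if $0<\theta_i<\pi$ and $d(A_i,A_{i+1})=1$. For any frame $(\lambda_k)$, the sequence $\delta_i:=A_i-\lambda_{k_i}$ is periodic.

\smallskip
\emph{Claim 1. If $\delta_i\le0$ and the step to $e_{i+1}$ is not tight, then $\delta_{i+1}<0$. If $\delta_i<0$, then always $\delta_{i+1}\le0$.}

Suppose that $\delta_i\le0\le\delta_{i+1}$, and put $k:=k_i$. At a large pivot, Lemma~\ref{lem:pivot} gives
\[
A_i\le\lambda_k<\lambda_{k+1}\le A_{i+1}<A_i+\pi\quad\text{and}\quad d(A_i,A_{i+1})\le1.
\]
At a small pivot it gives
\[
\lambda_{k-1}\le A_{i+1}<A_i\le\lambda_k\quad\text{and}\quad d(A_i,A_{i+1})\ge1.
\]
In both cases Lemma~\ref{lem:chord} shows that the step is tight, and that $\delta_i$ or $\delta_{i+1}$ is zero. This proves the claim.

\smallskip
\emph{Claim 2. If the steps into and out of $e_i$ are both tight, then $\delta_{i+1}\le\delta_{i-1}$. No three consecutive steps are tight.}

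By Lemma~\ref{lem:tight}, both faces at $e_i$ are pinched, say at $y$ and $y'$. No point lies in four bodies, so $y\ne y'$. The contact of $e_i$ is therefore a segment on a line $L$. By Lemma~\ref{lem:tight}(1), the contacts of $e_{i-1}$ and $e_{i+1}$ are points, which rules out a third consecutive tight step. Moreover, their contact vectors are parallel to $L$. Let $A^-$ and $A^+=A^-+\pi$ be the two arguments of directions of $L$ with $A^-<A_i<A^+$. Then $A_{i\pm1}\in\{A^-,A^+\}$, and there are three cases.

If one pivot is large and the other small, then $A_{i+1}=A_{i-1}$ and $k_{i+1}=k_{i-1}$. So $\delta_{i+1}=\delta_{i-1}$.

If both are small, then $A_{i+1}=A_{i-1}-\pi$ and $k_{i+1}=k_{i-1}-2$. Since $\lambda_k-\lambda_{k-2}<\pi$ for all $k$, we get $\delta_{i+1}<\delta_{i-1}$.

If both are large, write $e_i=vu$ with $s_v>s_u$. By Lemma~\ref{lem:tight}(2), $y$ and $y'$ are the endpoints of $P_v\cap L$, and $\|y-y'\|=s_v$. But both points lie in $P_u$, so $\|y-y'\|\le s_u$. This case cannot occur, and the claim is proved.

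\smallskip
The tight steps thus form maximal runs of length one or two. By the claims, a non-tight step turns $\delta\le0$ into $\delta<0$, and a run turns $\delta<0$ into $\delta\le0$.

Suppose that some run consists of a single step, from $e_0$ to $e_1$ say. As this step is tight, there is a frame with $\delta_0=\delta_1=0$. Then $\delta<0$ after every later non-tight step. The step into $e_0$ is not tight, so periodicity gives $\delta_0<0$, a contradiction.

Otherwise all runs, if there are any, have length two and so preserve $\delta<0$. Take an edge $e_0$ whose outgoing step is not tight, and a frame with $\delta_0=0$. After one period we again obtain $\delta_0<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $s_v<s_u$ for some $u,v\in\Lambda$. Choose $\alpha$ and $\beta$, different from all sizes, with $s_v<\alpha<\beta<s_u$. By Theorem~\ref{thm:max}, each of the sets $\{w:s_w<\alpha\}$ and $\{w:s_w>\beta\}$ has an infinite component. So both sets meet the ring of radius $j$ about $0$ for all large $j$. Along such a ring $s^\beta$ varies by at least $\beta-\alpha$. Its edges therefore contribute at least $(\beta-\alpha)^2/(6j)$ to the sum in Corollary~\ref{cor:energy}. That sum then diverges, a contradiction.
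\end{proof}

\section{Square tilings with six neighbours}\label{sec:squares}

In a locally finite tiling of the plane by squares, all squares are parallel. Every corner of a square lies in three or four squares.

\begin{proof}[Proof of Theorem~\ref{thm:squares}(1)]
If no point lies in four squares, then the tiling is a trivalent cell decomposition in which two intersecting tiles share exactly one edge. Its dual is a triangulation of the plane with all degrees equal to six. Making each triangle equilateral gives a complete, flat, simply connected surface. So this triangulation is $\Lambda$, and Theorem~\ref{thm:main} applies.
\end{proof}

For part (2) we grow a centrally symmetric octagon by laying rows of ever larger squares along its sides. Fix an irrational number $\xi\in(2,7/3)$, for instance $\xi=\sqrt5$.

In a family of axis-parallel squares with disjoint interiors, a \emph{mark} of a square is either a corner of another square lying in the relative interior of one of its sides, or one of its own corners that lies in four squares. In a tiling of the plane, a square with $j$ marks meets exactly $4+j$ other squares. We therefore aim to give every square two marks.

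\subsection{Stages}

By an \emph{octagon} we mean a rectangle centered at $0$ from which two opposite corner rectangles have been removed, these being symmetric about $0$ and having disjoint closures. It has two reflex corners. We write $L_1,\dots,L_4$ for the lengths of the four sides leading counterclockwise from one reflex corner to the other. The remaining sides are their reflections in $0$. When an octagon is tiled by squares, these divide each side into \emph{pieces}.

\begin{defn}
A \emph{stage at time $\tau$} is a centrally symmetric tiling of an octagon $\Pi$ by squares with side lengths in $[1,\tau]$ that satisfies the following conditions.
\begin{enumerate}
\item[(S1)] The number $m_i$ of pieces of side $i$ satisfies $(m_i-1)\tau<L_i\le m_i\tau$.
\item[(S2)] Each reflex corner lies in the relative interior of a side of a square. A square that misses $\partial\Pi$ has two marks. Any other square meets $\partial\Pi$ in a single arc, and has $1+r$ marks, where $r$ is the number of ends of this arc that are reflex corners.
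\item[(S3)] We have $L_i=a_i+b_i\xi$ with $a_i,b_i\in\Q$, and $a_ib_j-a_jb_i<0$ for $i<j$.
\item[(S4)] Exactly two points lie in four squares, and no square containing $0$ meets $\partial\Pi$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:start}
There is a stage at time $7-2\xi$ with side lengths $1$, $2$, $\xi$ and $7-2\xi$.
\end{lem}

\begin{proof}
Tile $[-\frac32,\frac32]\times[-1,1]$ by six unit squares, and attach a square of side $2$ on the left and on the right. On top of the resulting $7\times2$ rectangle place, from left to right, squares with sides $\xi$, $\xi$ and $7-2\xi$. Place their reflections in $0$ underneath.

The three top squares are separated at the abscissae $-\frac72+\xi\in(-\frac32,-\frac12)$ and $-\frac72+2\xi\in(\frac12,\frac32)$. So every unit square has two marks, and the only points in four squares are $\pm\frac12$. Each square of side $2$ has one mark, as does the first top square. The second top square has two marks on its base. The third has one on its base and one on its left side, at the reflex corner where it meets the second. This gives (S2) and (S4). Finally,
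\[
(L_1,\dots,L_4)=(2\xi,\ 9-\xi,\ 7-2\xi,\ 7-3\xi),\qquad(m_1,\dots,m_4)=(2,3,1,1).
\]
Condition (S1) follows from $2<\xi<\frac73$. The six determinants in (S3) are $-18$, $-14$, $-14$, $-11$, $-20$ and $-7$.
\end{proof}

\subsection{Laying a row}

In every stage some $m_i$ is at least $2$. Otherwise sides $1$ to $4$ would lie on a single square. That square would contain both reflex corners, and hence $0$, contrary to (S4). So we may put
\[
\tau':=\min\Bigl\{\frac{L_i}{m_i-1}:m_i\ge2\Bigr\}>\tau.
\]
By (S3), the ratios $L_i/L_j$ with $i\ne j$ are irrational. The minimum is therefore attained for exactly one index $i$, and
\begin{equation}\label{eq:others}
(m_j-1)\tau'<L_j<m_j\tau'\qquad(j\ne i).
\end{equation}
We lay a row of $m_i-1$ squares of side $\tau'$ along the outside of side $i$, and we do the same on the opposite side.

\begin{lem}\label{lem:row}
The result is a stage at time $\tau'$.
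\end{lem}

\begin{proof}
Any side with $m$ pieces has length at least $(m-1)\tau'$, and all its pieces are shorter than $\tau'$. So, for $1\le j<m$, its $j$th division point, counted from either end, is at a distance from that end that lies in
\begin{equation}\label{eq:interlace}
\bigl((j-1)\tau',\,j\tau'\bigr).
\end{equation}
Applied to side $i$, this shows that each new square gets exactly one mark on its base. Each piece other than the two end pieces gets exactly one mark, and its square leaves the boundary with two marks. The end pieces get none. At each end of the row, one of three things happens to the adjacent side. Let $L$ be the length of that side.

(a) \emph{The corner is convex.} The adjacent side gains one piece, of length $\tau'$. There are no further marks.

(b) \emph{The corner is reflex, and the adjacent side has at least two pieces.} By \eqref{eq:others} and \eqref{eq:interlace}, the new end square covers the first piece of that side and stops in the interior of the second. So the side loses one piece, and its length decreases by $\tau'$. The new end square and the square of the second piece each gain one mark, and their boundary arcs end at the new reflex corner. The two squares at the old reflex corner leave the boundary with two marks each.

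(c) \emph{The corner is reflex, and the adjacent side has one piece.} Then $L<\tau'$. The far end of that side becomes the reflex corner, and is a second mark of the new end square. The side is replaced by a side on the same line, with length $\tau'-L$ and one piece. We say that the side \emph{flips}. The square of the old side keeps its marks, and its boundary arc now ends at the new reflex corner instead of the old one. The other square at the old reflex corner leaves the boundary with two marks.

Together with \eqref{eq:others}, this proves (S1), (S2) and (S4).

We check that the new squares create no overlaps and that the new region is an octagon. A row on side $2$ or $3$ lies outside the bounding rectangle, and extends it without moving the reflex corners. A row on side $1$ or $4$ lies in the quadrant that prolongs one removed corner, and the two such quadrants are disjoint. In case (b) the removed corners shrink. In case (c) they are filled, and the two rows protrude from opposite sides of the old bounding rectangle. The new removed corners lie beside these protrusions, so their closures are disjoint.

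For (S3), identify $a+b\xi$ with $(a,b)\in\Q^2$. The condition says that the vectors
\[
L_1,\ L_2,\ L_3,\ L_4,\ -L_1,\ -L_2,\ -L_3,\ -L_4
\]
go once around the origin in strictly clockwise order. Laying the row adds $\pm L_i/(m_i-1)$ to the two cyclic neighbours of $\pm L_i$. This turns each of them towards $\pm L_i$ without reaching it, so the order is preserved. In case (c) one of these numbers changes sign, and the sequence is in addition renumbered cyclically. That also preserves the order.
\end{proof}

\subsection{Filling the plane}

Starting from Lemma~\ref{lem:start}, we apply Lemma~\ref{lem:row} indefinitely. All squares have side at least $1$. So they form a locally finite family, and their union is closed.

\begin{lem}\label{lem:cover}
The squares cover the plane.
\end{lem}

\begin{proof}
Suppose not. Then some segment $\sigma$ lies on the boundary of all sufficiently late stages. We follow the sides from stage to stage, identifying opposite sides, and identifying a flipped side with its replacement. Label them cyclically $\Sigma_0,\Sigma_1,\Sigma_2,\Sigma_3$, with $\sigma\subseteq\Sigma_0$. From some stage on, $\Sigma_0$ neither receives a row nor flips.

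A flip moves the reflex corner from one end of a side to the other. So $\Sigma_1$ can flip only through a row on $\Sigma_2$, and a second flip would require a row on $\Sigma_0$. The same holds for $\Sigma_3$. Discarding finitely many stages, we may assume that neither flips. Each corner of $\Sigma_0$ is then permanently convex or permanently reflex.

Let $N$ count the rows laid so far on $\Sigma_1$ and $\Sigma_3$. A row on $\Sigma_2$ lowers its number of pieces by one. A row on any side raises the number of pieces of any other side by at most one. So the total number of rows is $O(N+1)$. Hence $N\to\infty$, and every side has at most $C(N+1)$ pieces, for some constant $C$.

Let the time $\tau$ run continuously between stages. Define the \emph{slack} of a side of length $L$ with $m$ pieces as $L-(m-1)\tau\ge0$. It decreases at rate $m-1$. If the side does not flip, then rows on other sides leave its slack unchanged. The slack is $0$ just before the side receives a row, and is $\tau\ge1$ just afterwards. Among any three consecutive rows counted by $N$, two lie on the same side. They are therefore at least $1/(C(N+1))$ apart in time, with $N$ taken at the later one. As the harmonic series diverges, $\tau\to\infty$.

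A side meeting $\Sigma_0$ in a reflex corner receives only finitely many rows, since each moves that corner towards $\sigma$ by at least $1$. After the last such row, the number of pieces of $\Sigma_0$ never decreases. Its slack stays non-negative while $\tau\to\infty$, so this number must remain equal to $1$. Then no further row is laid on a side meeting $\Sigma_0$ in a convex corner either. This contradicts $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}(2)]
By Lemma~\ref{lem:cover} we have a locally finite tiling of the plane, and every square misses the boundary of all late stages. By (S2) it has two marks, so it meets exactly six other squares. By (S4) exactly two points lie in four squares. The times increase strictly, so infinitely many sizes occur. The three smallest are $1$, $2$ and $\xi$, so different values of $\xi$ give non-similar tilings.
\end{proof}

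\begin{rem}
Local finiteness cannot simply be omitted from Theorem~\ref{thm:main}. Inverting the regular hexagonal circle packing about a point of an interstice gives discs of infinitely many sizes with the same intersection graph. Our proof uses the whole infinite packing, and gives no estimate for packings with finitely many generations.
\end{rem}

\end{document}
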